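\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A sharp criterion for nontrivial attractors]{A sharp integrability criterion for nontrivial attractors of non-autonomous scalar dissipative parabolic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For scalar dissipative parabolic PDEs driven by a compact flow, we determine which sections of the global attractor are nontrivial and how large they are. For a nonlinear term $-\rho\,y^\theta$, the integrability condition on the principal cocycle which Obaya and Sanz proved to be sufficient is shown to be necessary, with Dirichlet, Neumann or Robin boundary conditions and any principal spectrum. The criterion is extended to all nonlinear terms with a reverse doubling property. Among purely dissipative terms depending only on the unknown, this property is exactly its range of validity. Beyond that range, spatially homogeneous sublinear terms are reduced to a scalar ODE, and an example shows that for general terms the cocycle does not determine the answer.
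\end{abstract}
\maketitle

\section{Introduction}\noindent
This paper deals with the global attractor of the family of scalar problems
\begin{equation}\label{pde}
\left\{\begin{array}{l}\displaystyle\frac{\partial y}{\partial t}=\Delta y+h(p{\cdot}t,x)\,y+g(p{\cdot}t,x,y)\,,\quad t>0\,,\;x\in U,\\[.2cm]
By=0\,,\quad t>0\,,\;x\in\partial U,
\end{array}\right.
\end{equation}
where $p$ ranges over a compact metric space $P$ carrying a flow and $B$ is a Dirichlet, Neumann or Robin operator. For $y\geq0$ we write $g=-y\,f$, where $f\geq 0$ vanishes at $y=0$ and tends to infinity with $y$. Each section $A(p)$ of the attractor has a largest element $b(p)$, which is either null or strongly positive. The second alternative, written $b(p)\gg0$, occurs exactly when the problem for $p$ has a positive bounded entire solution. We want to decide between the two from the principal cocycle $c(t,p)$, which is the norm of the normalized positive entire solution of the linear part.

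Positive entire solutions of logistic type equations have been studied through exponential growth rates by Mierczy\'nski and Shen~\cite{mish} and by Rodr\'iguez-Bernal and Vidal-L\'opez~\cite{rovi}. More recently, for general operators with Dirichlet conditions, Berestycki et al.~\cite{bnr} have characterized the existence of those which stay away from zero by the sign of a generalized principal eigenvalue. When the growth rate is null, finer information on $c$ is needed. If $g$ vanishes near $y=0$ (the linear-dissipative case), $b(p)\gg0$ is equivalent to the boundedness of $c(t,p)$ for $t\leq0$: see Caraballo et al.~\cite{calaobsa}, Langa et al.~\cite{laos} and \cite[Proposition~4.1]{obsa}.

The closest work to ours is Obaya and Sanz~\cite{obsa}, on the purely dissipative case. For $g=-\rho\,y^\theta$, with $\rho>0$ and $\theta>1$, their Theorem~5.5 states that
\begin{equation}\label{os}
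\int_{-\infty}^0c(t,p)^{\theta-1}\,dt<\infty
\end{equation}
implies $b(p)\gg0$. The converse is proved there under two restrictions: the principal spectrum must lie in $[0,\infty)$, and the Dirichlet condition is excluded. Their Theorem~5.9 carries both implications over to terms which can be compared with a power, keeping the restrictions. The model is the Bernoulli equation, used in this context by Johnson et al.~\cite{joklpa}.

We remove both restrictions and also find the size of the section. If $e_0$ is the first eigenfunction of the Laplacian, Corollary~\ref{coro-power} gives
\[
b(p)\asymp\Big(\int_{-\infty}^0c(t,p)^{\theta-1}\,dt\Big)^{-1/(\theta-1)}e_0\,,
\]
with constants independent of $p$. This is a particular case of our main result, Theorem~\ref{teor-main}, according to which $b(p)\gg0$ if and only if
\begin{equation}\label{test-intro}
\int_{-\infty}^0\int_Uf\big(p{\cdot}t,x,\eps\,c(t,p)\,e_0(x)\big)\,e_0(x)^2\,dx\,dt<\infty\quad\text{for some }\eps>0\,.
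\end{equation}
The only additional hypothesis is a reverse doubling property of $f$ in $y$, called (c7) below. It allows flat terms, variable exponents and vanishing weights, and it covers the linear-dissipative case as well.

One would like to drop (c7), but this is impossible. For purely dissipative terms $g=g(y)$, Theorem~\ref{teor-optimal} shows that the integral test is correct for all linear parts if and only if (c7) holds. For sublinear terms $g=g(p,y)$ there is still an exact answer without (c7): by Theorem~\ref{teor-sub}, $b(p)$ is comparable to the maximal backward bounded solution of an explicit scalar ODE. This ODE involves only $c$ and $g$, and it takes a different form in the Dirichlet case. We give no criterion for terms outside these two classes. In fact none based on $c$ can cover them all, since Example~\ref{eje-stair} exhibits two problems which share the domain, the boundary condition, the nonlinear term and the cocycle, and which have different answers.

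Section~\ref{sec-setting} fixes the setting. In Section~\ref{sec-identity} positive solutions are paired with a solution of the adjoint problem, which replaces the pointwise comparison with an ODE used in~\cite{obsa}. The criterion is proved in Section~\ref{sec-criterion} and its optimality in Section~\ref{sec-optimal}. Section~\ref{sec-sub} treats sublinear problems, and Section~\ref{sec-examples} contains the examples.

\section{Basic notions and the setting of the problem}\label{sec-setting}\noindent
Let $(t,p)\mapsto p{\cdot}t$ be a continuous flow on a compact metric space $P$, and let $U\subset\R^m$ be a bounded, open and connected set with smooth boundary. The boundary operator is either $By=y$ (Dirichlet) or $By=\bar\alpha\,y+\partial y/\partial n$ with $\bar\alpha\geq0$ smooth (Neumann if $\bar\alpha\equiv0$, Robin otherwise). The maps $h$, $g$ and $\partial g/\partial y$ are continuous. We keep the labels of~\cite{obsa} for the following conditions:
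\begin{itemize}
\item[(c1)] $g$ and $\partial g/\partial y$ vanish at $y=0$;
\item[(c2)] $y\,g(p,x,y)\leq0$;
\item[(c3)] $g(p,x,y)/y\to-\infty$ as $|y|\to\infty$, uniformly in $(p,x)$;
\item[(c4)] $g$ is odd in $y$;
\item[(c5)] for some $r_0\geq0$, $g(p,x,y)=0$ exactly when $|y|\leq r_0$.
\end{itemize}
Conditions (c1)--(c4) are always in force, whereas (c5) is assumed only when mentioned. We put $f(p,x,y)=-g(p,x,y)/y$ for $y>0$ and $f(p,x,0)=0$, so that $f$ is continuous and nonnegative. We say that $g$ is {\em sublinear\/} if $f$ is nondecreasing in $y$. This is a weak form of condition (c6) in~\cite{obsa}.

Let $X=C_0(\bar U)$ in the Dirichlet case and $X=C(\bar U)$ otherwise, with the sup-norm $\|\cdot\|$. Let $\gamma_0<\gamma_1$ be the first two eigenvalues of $-\Delta$ with the boundary condition, and let $e_0$ be the positive eigenfunction for $\gamma_0$ with $\|e_0\|=1$. By Hopf's lemma, $e_0$ is comparable to $\operatorname{dist}(\cdot,\partial U)$ in the Dirichlet case and has a positive minimum otherwise. The symbol $\asymp$ stands for two-sided inequalities with positive constants which depend only on $P$, $U$, $B$, $h$ and $g$.

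We use the following facts from \cite{calaobsa,cardoso,laos,pote,shyi}, all collected in \cite[Sections~2 and~3]{obsa}.
\begin{itemize}
\item[(1)] The mild solutions $u(t,p,z)$ of~\eqref{pde} define a monotone skew-product semiflow on $P\times X$ with a global attractor $\A$. Its sections $A(p)$ are compact and pullback attract the bounded subsets of $X$.
\item[(2)] For $r$ large, $b(p)=\lim_{t\to\infty}u(t,p{\cdot}(-t),re_0)$ is the largest element of $A(p)$, and $A(p)\subseteq[-b(p),b(p)]$. Moreover, $b(p{\cdot}t)=u(t,p,b(p))$ for $t\geq0$. Either $b(p)=0$ or $b(p)\gg0$, the latter meaning that $b(p)\geq\eta\,e_0$ for some $\eta>0$, and each alternative holds along whole orbits.
\item[(3)] There are vectors $e(p)\gg0$ with $\|e(p)\|=1$ and a continuous positive cocycle $c:\R\times P\to\R$ such that $t\mapsto c(t,p)\,e(p{\cdot}t)$ is an entire solution of the linear part of the problem for $p$.
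\end{itemize}
Pullback attraction gives a way to bound $b$ from below:
\begin{equation}\label{pull}
\text{if $\{z_s\}_{s<0}$ is bounded and $u(-s,p{\cdot}s,z_s)\geq z$ for all $s<0$, then $b(p)\geq z$.}
\end{equation}
Since $\A$ attracts bounded sets, and nonnegative solutions lie below those of the linear part, we can fix $R_0\geq1$ such that $\|b(p)\|\leq R_0$ and $\|u(t,p,\eta\,e_0)\|\leq R_0$ for $p\in P$, $t\geq0$ and $0\leq\eta\leq1$. By compactness and the cocycle identity, there is also a $C_0\geq1$ with
\begin{equation}\label{C0}
C_0^{-1}c(t,p)\leq c(t+s,p)\leq C_0\,c(t,p)\quad\text{for }p\in P,\;t\in\R,\;|s|\leq1\,.
\end{equation}

\section{Positive solutions and the principal cocycle}\label{sec-identity}\noindent
We normalize the scalar product of $L^2(U)$ and introduce a probability measure $\nu$ by
\[
\langle z_1,z_2\rangle=\frac{\int_Uz_1z_2\,dx}{\int_Ue_0^2\,dx}\,,\qquad[z]=\langle z,e_0\rangle\,,\qquad d\nu=\frac{e_0^2\,dx}{\int_Ue_0^2\,dx}\,.
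\]
Let $S(t)$ be the heat semigroup on $L^2(U)$ with the boundary condition $B$, and let $\Phi_V(t,s)$ be the evolution operators of $y_t=\Delta y+V(t,x)\,y$, for $V$ bounded and continuous. If $|V|\leq M$ and $z\geq0$, comparison gives
\begin{equation}\label{comp}
e^{-M(t-s)}S(t-s)\,z\leq\Phi_V(t,s)\,z\leq e^{M(t-s)}S(t-s)\,z\,.
\end{equation}
As $S(t)$ is self-adjoint, the same inequalities hold for $\Phi_V(t,s)^*$.

The next lemma is a known Harnack type inequality: see Davies and Simon~\cite{dasi} for the heat semigroup, and H\'uska et al.~\cite{hps} for much more general Dirichlet problems. We include a proof which covers the three boundary conditions.

\begin{lema}\label{lema-harnack}
Given $M>0$, there are $T>0$ and $H\geq1$ with the following property. Assume that $|V|\leq M$, and that either $z\geq0$ and $t-s\geq T$, or $z=e_0$ and $t\geq s$. Then both $y=\Phi_V(t,s)\,z$ and $y=\Phi_V(t,s)^*z$ satisfy
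\[
H^{-1}[y]\,e_0\leq y\leq H\,[y]\,e_0\,.
\]
\end{lema}
\begin{proof}
The operator $S(1)$ is bounded from $L^2(U)$ into the space of $C^1(\bar U)$ functions satisfying the boundary condition. Hence $|S(1)z|\leq C\|z\|_2\,e_0$ and, by duality, $\|S(1)z\|_2\leq C\,[\,|z|\,]$. For $z\geq0$ write $S(1)z=e^{-\gamma_0}[z]\,e_0+z'$, where $z'\perp e_0$ and $\|z'\|_2\leq C\,[z]$. For $T\geq2$,
\[
\big|S(T)z-e^{-\gamma_0T}[z]\,e_0\big|=|S(1)S(T-2)z'|\leq C^2e^{-\gamma_1(T-2)}[z]\,e_0\,.
\]
So we can fix $T$ such that $\frac12e^{-\gamma_0T}[z]\,e_0\leq S(T)z\leq2e^{-\gamma_0T}[z]\,e_0$ for all $z\geq0$.

If $t-s\geq T$, we apply this and~\eqref{comp} to the last factor acting on $z$, which is $\Phi_V(t,t-T)$ or $\Phi_V(s+T,s)^*$. If $z=e_0$ and $t-s\leq T$, we apply~\eqref{comp} directly. In both cases $\eta\,e_0\leq y\leq H\eta\,e_0$ for some $\eta\geq0$, with $H=4e^{2MT}$. Then $\eta\leq[y]\leq H\eta$, and the claim follows.
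\end{proof}

All our estimates on $b$ come from the following scalar description of positive solutions. The use of a positive adjoint solution is borrowed from the theory of principal Floquet bundles \cite{hupo,hps}.

\begin{lema}\label{lema-key}
There is an $N\geq1$ with the following property. Let $p\in P$, and let $y(t)$, $t\in J$, be one of the solutions
\begin{itemize}
\item[(a)] $y(t)=b(p{\cdot}t)$ on $J=(-\infty,0]$, provided that $b(p)\gg0$;
\item[(b)] $y(t)=u(t-s,p{\cdot}s,\eta\,e_0)$ on $J=[s,0]$, with $s<0$ and $0<\eta\leq1$.
\end{itemize}
Then there are a nonincreasing $C^1$ map $r:J\to(0,\infty)$ and probability measures $\nu_t$ on $U$, with $N^{-1}\nu\leq\nu_t\leq N\nu$, such that for $t\in J$,
\begin{gather}
N^{-1}r(t)\,c(t,p)\,e_0\leq y(t)\leq N\,r(t)\,c(t,p)\,e_0\,,\label{shape}\\
r'(t)=-r(t)\int_Uf(p{\cdot}t,x,y(t)(x))\,d\nu_t(x)\,.\label{r}
\end{gather}
\end{lema}
\begin{proof}
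The map $y$ solves a linear problem with potential $h-f(\cdot,\cdot,y)$, which is uniformly bounded because $\|y(t)\|\leq R_0$. Lemma~\ref{lema-harnack} gives $y(t)\asymp[y(t)]\,e_0$. It also applies to the entire solution $c(t,p)\,e(p{\cdot}t)$, and since $\|e(p)\|=\|e_0\|=1$, we get $e(p)\asymp e_0$.

Let $\Phi=\Phi_V$ for $V(t,x)=h(p{\cdot}t,x)$, and put $\psi(t)=\Phi(0,t)^*e_0$ for $t\leq0$. By Lemma~\ref{lema-harnack}, $\psi(t)\asymp[\psi(t)]\,e_0$. On the other hand,
\[
\langle c(t,p)\,e(p{\cdot}t),\psi(t)\rangle=[e(p)]\asymp1\,,
\]
so that $\psi(t)\asymp e_0/c(t,p)$. Define $r(t)=\langle y(t),\psi(t)\rangle=[\Phi(0,t)\,y(t)]$. Then $r(t)\asymp[y(t)]/c(t,p)$, which gives~\eqref{shape}. The variation of constants formula yields
\[
r(t_2)-r(t_1)=\int_{t_1}^{t_2}\big[\Phi(0,t)\,g(p{\cdot}t,\cdot,y(t))\big]\,dt=-\int_{t_1}^{t_2}\big\langle f(p{\cdot}t,\cdot,y(t))\,y(t),\psi(t)\big\rangle\,dt\,,
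\]
with a continuous integrand. This is~\eqref{r} for $d\nu_t=y(t)\,\psi(t)\,dx\big/\!\int_Uy(t)\,\psi(t)\,dx$. The estimates for $y$ and $\psi$ show that $\nu_t\asymp\nu$.
\end{proof}

\section{The nontrivial sections of the attractor}\label{sec-criterion}\noindent
In this section we prove the criterion, under the following reverse doubling condition, which is reminiscent of the $\nabla_2$ condition for Orlicz spaces:
\begin{itemize}
\item[(c7)] for every $R>0$ there is a $K>1$ such that $2f(p,x,y_1)\leq f(p,x,y_2)$ whenever $p\in P$, $x\in\bar U$ and $0<Ky_1\leq y_2\leq R$.
\end{itemize}
Applying it $\lfloor\log_K(y_2/y_1)\rfloor$ times, and putting $q=\ln2/\ln K$, we get
\begin{equation}\label{iter}
f(p,x,y_1)\leq2\,(y_1/y_2)^q\,f(p,x,y_2)\quad\text{for }0<Ky_1\leq y_2\leq R\,.
\end{equation}

\begin{notas}\label{nota-c7}
1. If (c5) holds with $r_0>0$, then (c7) holds: take $K>\max\{1,R/r_0\}$.

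2. If (c5) holds with $r_0=0$, it suffices to check (c7) for one value of $R$. Indeed, for $R'>R$, $f$ has a positive lower bound for $y\in[R,R']$, while $f\to0$ uniformly as $y\to0$.

3. Condition (c7) does not require $f$ to be monotone. It holds for $g=-\rho(p,x)\,y^{\theta(p,x)}$, with $\rho>0$ and $\theta>1$ continuous. It also holds for purely dissipative terms comparable near zero to $-y^\theta|\ln y|^k$, with $\theta>1$ and $k\in\R$, or to $-\exp(-1/y)$.
\end{notas}

For $p\in P$ and $\eps\geq0$ we define
\begin{gather*}
I(p,\eps)=\int_{-\infty}^0\int_Uf\big(p{\cdot}t,x,\eps\,c(t,p)\,e_0(x)\big)\,d\nu(x)\,dt\in[0,\infty]\,,\\
\beta(p)=\sup\{\eps\geq0\mid I(p,\eps)\leq1\}\,.
\end{gather*}

\begin{lema}\label{lema-bounded}
For each $\Lambda>0$ there is a $Q(\Lambda)>0$ such that $I(p,\eps)\leq\Lambda$ implies $\eps\,c(t,p)\leq Q(\Lambda)$ for all $t\leq0$.
\end{lema}
\begin{proof}
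If $\eps\,c(t_0,p)>Q$ for some $t_0\leq0$, then~\eqref{C0} gives $\eps\,c(t,p)\,e_0(x)\geq Q/(2C_0)$ whenever $t\in[t_0-1,t_0]$ and $e_0(x)\geq1/2$. Thus
\[
I(p,\eps)\geq\nu\{e_0\geq1/2\}\,\inf\{f(p',x,y)\mid p'\in P,\;x\in\bar U,\;y\geq Q/(2C_0)\}\,,
\]
which exceeds $\Lambda$ for $Q$ large, by (c3).
\end{proof}

\begin{teor}\label{teor-main}
Assume {\rm(c7)}, with Dirichlet, Neumann or Robin boundary conditions and any $h\in C(P\times\bar U)$. Then there is a $C\geq1$ such that
\begin{equation}\label{size}
C^{-1}\beta(p)\,e_0\leq b(p)\leq C\,\beta(p)\,e_0\quad\text{for all }p\in P.
\end{equation}
Moreover, $b(p)\gg0$ if and only if $I(p,\eps)<\infty$ for some $\eps>0$.
\end{teor}
\begin{proof}
Take $K$ and $q$ corresponding to $R=\max\{R_0,Q(1)\}$. We fix $p$, write $c=c(t,p)$ and omit the first two arguments of $f$.

{\em Upper bound}. We may assume that $b(p)\gg0$. Apply Lemma~\ref{lema-key} to $y(t)=b(p{\cdot}t)$ and let $\eps=\kappa\,r(0)$, where $0<\kappa\leq1/(KN)$. Since $r(t)\geq r(0)$ for $t\leq0$, \eqref{shape} gives $K\eps\,c\,e_0\leq y(t)\leq R$. By~\eqref{iter}, \eqref{shape} and~\eqref{r},
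\[
\int_Uf(\eps\,c\,e_0)\,d\nu\leq2\Big(\frac{N\eps}{r(t)}\Big)^q\int_Uf(y(t))\,d\nu\leq2N(N\eps)^q\,\frac{-r'(t)}{r(t)^{1+q}}\,.
\]
The last quotient has integral at most $r(0)^{-q}/q$ over $(-\infty,0]$, whether or not $r$ is bounded. Therefore $I(p,\eps)\leq(2N/q)(N\kappa)^q$, which is at most $1$ for a $\kappa$ independent of $p$. Hence $\beta(p)\geq\kappa\,r(0)$, and $b(p)\leq Nr(0)\,e_0\leq(N/\kappa)\,\beta(p)\,e_0$.

{\em Lower bound}. Let $\eps>0$ satisfy $I(p,\eps)\leq1$, so that $\eps\,c\leq R$ for $t\leq0$. Now put $\kappa=\min\{1/R,1/(KN^2)\}$. For $s<0$, apply Lemma~\ref{lema-key} to the solution on $[s,0]$ with $y(s)=\kappa\,\eps\,c(s,p)\,e_0$. At $t=s$, \eqref{shape} gives $\kappa\eps/N\leq r(s)\leq N\kappa\eps$. As $r$ is nonincreasing,
\[
K\,y(t)\leq KN^2\kappa\,\eps\,c\,e_0\leq\eps\,c\,e_0\leq R\quad\text{for }t\in[s,0]\,.
\]
By (c7), $f(y(t))\leq f(\eps\,c\,e_0)$. Then~\eqref{r} gives $\ln(r(s)/r(0))\leq N\,I(p,\eps)\leq N$, whence $y(0)\geq N^{-2}\exp(-N)\,\kappa\,\eps\,e_0$. By~\eqref{pull}, the same bound holds for $b(p)$. Taking the supremum over $\eps$ completes the proof of~\eqref{size}.

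{\em The criterion}. If $b(p)\gg0$, then $\beta(p)>0$ and $I(p,\eps)\leq1$ for some $\eps>0$. Conversely, let $I(p,\eps)<\infty$ with $\eps>0$. By Lemma~\ref{lema-bounded}, $\eps\,c$ is bounded for $t\leq0$. Using~\eqref{iter} with this bound in place of $R$, we see that $I(p,\eps')\to0$ as $\eps'\to0$. Thus $\beta(p)>0$ and $b(p)\gg0$.
\end{proof}

The first consequence removes the spectral and boundary restrictions from Theorems~5.5 and~5.9 in~\cite{obsa}.

\begin{coro}\label{coro-power}
Assume {\rm(c5)} with $r_0=0$, and that $\rho_1y^\theta\leq-g(p,x,y)\leq\rho_2\,y^\theta$ for $0\leq y\leq\delta$, with constants $\rho_1,\rho_2,\delta>0$ and $\theta>1$. Then $b(p)\gg0$ if and only if~\eqref{os} holds, and
\[
b(p)\asymp\Big(\int_{-\infty}^0c(t,p)^{\theta-1}\,dt\Big)^{-1/(\theta-1)}e_0\,,
\]
the right-hand side being $0$ when the integral diverges.
\end{coro}
\begin{proof}
On every bounded interval $[0,R]$, $f$ is comparable to $y^{\theta-1}$. So (c7) holds, and $I(p,\eps)$ is comparable to $I_0(p,\eps)=\eps^{\theta-1}\int_{-\infty}^0c(t,p)^{\theta-1}dt$ as long as $\eps\,c(t,p)\leq\max\{Q(1),C_0\}$ for $t\leq0$. This bound holds if $I(p,\eps)\leq1$, by Lemma~\ref{lema-bounded}, and also if $I_0(p,\eps)\leq1$, by~\eqref{C0}. Hence $\beta(p)\asymp\sup\{\eps\geq0\mid I_0(p,\eps)\leq1\}$, and~\eqref{size} applies.
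\end{proof}

\begin{coro}\label{coro-test}
If $g$ satisfies {\rm(c7)} and does not depend on $x$, then $b(p)\gg0$ if and only if
\begin{equation}\label{test}
\int_{-\infty}^0f(p{\cdot}t,\eps\,c(t,p))\,dt<\infty\quad\text{for some }\eps>0\,.
\end{equation}
\end{coro}
\begin{proof}
If either this integral or $I(p,\eps)$ is finite, then $c=c(t,p)$ is bounded for $t\leq0$, as in Lemma~\ref{lema-bounded}. Take $K$ corresponding to a bound for $\eps\,c$. Then $f(\eps\,c\,e_0/K)\leq f(\eps\,c)$ on $U$, and $f(\eps\,c/(2K))\leq f(\eps\,c\,e_0)$ where $e_0\geq1/2$. Hence~\eqref{test} is equivalent to the criterion in Theorem~\ref{teor-main}.
\end{proof}

\begin{notas}
1. In the linear-dissipative case, $I(p,\eps)=0$ if $\eps\sup_{t\leq0}c(t,p)\leq r_0$. With Lemma~\ref{lema-bounded}, this gives $b(p)\asymp e_0/\sup_{t\leq0}c(t,p)$, a quantitative form of the known criterion.

2. Theorem~\ref{teor-main} does not use (c5). For instance, let $g=-\rho(p,x)\,y^\theta-(y-1)_+^2$ for $y\geq0$, where $\theta>1$ and the continuous weight $\rho\geq0$ may vanish anywhere. Then $b(p)\gg0$ if and only if $c(t,p)$ is bounded for $t\leq0$ and
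\[
\int_{-\infty}^0c(t,p)^{\theta-1}\int_U\rho(p{\cdot}t,x)\,e_0(x)^{\theta+1}\,dx\,dt<\infty\,.
\]
\end{notas}

\section{The range of validity of the criterion}\label{sec-optimal}\noindent
Here $g=g(y)$ satisfies (c5) with $r_0=0$, and we show that (c7) cannot be weakened. The map $F(\zeta)=f(e^\zeta)$ is positive and of class $C^1$ on $\R$. Both $F$ and $F'(\zeta)=-g'(e^\zeta)-F(\zeta)$ tend to $0$ as $\zeta\to-\infty$.

We call a $C^1$ map $\ell:[0,\infty)\to\R$ {\em admissible\/} if $\ell'$ is bounded and uniformly continuous. Given such an $\ell$, let $p_\ell(t)=-\ell'(|t|)$, and let $P$ be the hull of $p_\ell$ with the translation flow, which is compact and connected. For $h(p,x)=\gamma_0+p(0)$ we have $e(p)=e_0$ and
\[
c(-\tau,p_\ell)=\exp(\ell(\tau)-\ell(0))\quad\text{for }\tau\geq0\,.
\]
With Neumann conditions, $\gamma_0=0$, $e_0=1$, and the pullback formula shows that $b(p)$ is constant in $x$. By this and~\eqref{pull}, $b(p_\ell)\gg0$ if and only if $w'=(p_\ell(t)-f(w))\,w$ has a positive bounded solution on $(-\infty,0]$. In the variable $\zeta(\tau)=\ln w(-\tau)$, this reads:
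\begin{itemize}
\item[(E)] the equation $\zeta'=\ell'(\tau)+F(\zeta)$ has a solution on $[0,\infty)$ which is bounded above.
\end{itemize}
Note that $\zeta-\ell$ is increasing for every solution. Condition~\eqref{test} for $p_\ell$ becomes:
\begin{itemize}
\item[(I)] $\int_0^\infty F(\ell(\tau)+k)\,d\tau<\infty$ for some $k\in\R$.
\end{itemize}

The maps constructed below consist of affine pieces with slopes in $[-1,0]$ joined by {\em junctions\/}, that is, intervals of length $1$ on which the derivative varies affinely. Their derivative is thus Lipschitz, and they decrease by at most $1$ along each junction.

\begin{lema}\label{lema-path}
Let $\Theta:(-\infty,0]\to[0,\infty)$ be bounded, uniformly continuous and integrable. Let $\zeta_n\to-\infty$ and $T_n>0$. Then there is a $C^1$ map $\zeta:[0,\infty)\to(-\infty,0]$, with $-1\leq\zeta'\leq0$, such that
\[
\ell(\tau)=\zeta(\tau)-\int_0^\tau\Theta(\zeta(s))\,ds
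\]
is admissible and, for infinitely many $n$, there is a $\tau_n$ with $\zeta\equiv\zeta_n$ on $[\tau_n,\tau_n+T_n]$ and $\ell(\tau_n)\geq\zeta_n-n/2$. These intervals are pairwise disjoint.
\end{lema}
\begin{proof}
Start with $\zeta(0)=\zeta'(0)=0$. Suppose that $\zeta$ is defined on $[0,\tau]$, with $\zeta'(\tau)=0$. Choose a new index $n$ so large that $\zeta_n\leq\zeta(\tau)-1$ and
\[
\frac n2\geq\int_0^\tau\Theta(\zeta(s))\,ds+2\sup\Theta+\int_{-\infty}^0\Theta\,.
\]
Continue with a junction to slope $-1$, keep this slope down to the level $\zeta_n+1/2$, and add a junction to slope $0$. This ends at the level $\zeta_n$, at a time $\tau_n$ with $\int_0^{\tau_n}\Theta(\zeta(s))\,ds\leq n/2$. Stay there for a time $T_n$ and repeat. The derivative $\ell'=\zeta'-\Theta(\zeta)$ is bounded and uniformly continuous.
\end{proof}

\begin{teor}\label{teor-optimal}
Let $g=g(y)$ satisfy {\rm(c5)} with $r_0=0$. The following statements are equivalent:
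\begin{itemize}
\item[(i)] $g$ satisfies {\rm(c7)};
\item[(ii)] for every choice of $U$, $B$, $P$ and $h$, and every $p\in P$, $b(p)\gg0$ if and only if~\eqref{test} holds;
\item[(iii)] the equivalence in {\rm(ii)} holds for the Neumann problems with $h$ independent of $x$ and $P$ connected.
\end{itemize}
\end{teor}
\begin{proof}
Corollary~\ref{coro-test} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious. Assume (iii), so that (E) and (I) are equivalent for every admissible $\ell$.

{\em Step 1: $G(\zeta)=\int_{-\infty}^\zeta F$ is finite}. For $\ell(\tau)=-\tau$, a solution which starts at a sufficiently negative value is decreasing. So (E) holds, and (I) gives the claim.

{\em Step 2: for each $\eta>0$ there is an $L$ such that $G(\zeta-L)\leq\eta\,F(\zeta)$ for all $\zeta\leq0$}. Otherwise there are $\eta>0$ and $\zeta_n\leq0$ with $G(\zeta_n-n)>\eta\,F(\zeta_n)$. Then $F(\zeta_n)\to0$, so that $\zeta_n\to-\infty$. Choose $T_n>0$ with
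\[
G\big(\zeta_n+n-T_nF(\zeta_n)\big)\leq\eta\,F(\zeta_n)/2\,,
\]
and apply Lemma~\ref{lema-path} with $\Theta=F$. The map $\zeta$ of the lemma shows that (E) holds. On $[\tau_n,\tau_n+T_n]$ we have $\ell'=-F(\zeta_n)$, and $\zeta_n-n/2\leq\ell(\tau_n)\leq\zeta_n$. Hence, if $|k|\leq n/2$,
\[
\int_{\tau_n}^{\tau_n+T_n}F(\ell+k)\,d\tau=\frac{G(\ell(\tau_n)+k)-G(\ell(\tau_n+T_n)+k)}{F(\zeta_n)}\geq\frac\eta2\,.
\]
So (I) fails, which is a contradiction.

{\em Step 3: {\rm(c7)} holds}. Suppose not. By Remark~\ref{nota-c7}.2, for every $L$ there are $\zeta\leq0$ and $\xi\leq\zeta-L$ with $F(\zeta)<2F(\xi)$. Together with Step~2, this shows that for each $n\geq1$ there are arbitrarily negative points $\xi$ such that
\begin{equation}\label{xi}
G(\xi+n+1)\leq2^{-n}F(\xi)\,.
\end{equation}
We build an admissible $\ell$ which satisfies (I) but not (E). Put $F^*(\zeta)=\sup_{(-\infty,\zeta]}F$, and start with slope $0$ at a level $\ell_0\leq0$ with $F^*(\ell_0)\leq1$. Stage $n\geq1$ begins with slope $0$ at a level $\ell_{n-1}$ such that $F^*(\ell_{n-1})\leq2^{1-n}$. Choose $\xi_n\leq\ell_{n-1}-n-2$ satisfying~\eqref{xi}, and note that $F(\xi_n)\leq1$. Let $T_n=\int_{\xi_n}^nd\zeta/F(\zeta)$. The stage has three parts.
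\begin{itemize}
\item[(a)] Make a junction to slope $-1$, descend to the level $\xi_n+n+1$, and make a junction to slope $-F(\xi_n)$. The level is now in $[\xi_n+n,\xi_n+n+1]$.
\item[(b)] Keep the slope $-F(\xi_n)$, and finish with a junction to slope $0$ at a level $\ell_n$ so low that $F^*(\ell_n)\max\{1,T_n\}\leq2^{-n}$.
\item[(c)] Stay at the level $\ell_n$ for a time $T_n$.
\end{itemize}
All the affine pieces in the parts (a) together contribute at most $G(\ell_0)$ to $\int_0^\infty F(\ell)\,d\tau$. In stage $n$, the three junctions contribute at most $3\cdot2^{1-n}$, the affine piece in (b) at most $2^{-n}$ by~\eqref{xi}, and part (c) at most $2^{-n}$. Thus (I) holds.

Now let $\zeta$ be any solution of $\zeta'=\ell'+F(\zeta)$ on $[0,\infty)$. Since $\zeta-\ell$ is increasing, for $n$ large we have $\zeta\geq\ell-n\geq\xi_n$ at the beginning of (b). Throughout (b), $\ell'+F(\xi_n)\geq0$, so the constant $\xi_n$ is a subsolution and $\zeta\geq\xi_n$ persists. In (c), $\zeta'=F(\zeta)$, and the choice of $T_n$ gives $\zeta\geq n$ at the end of the stage. Hence (E) fails, and this contradiction proves (i).
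\end{proof}

\section{Sublinear problems}\label{sec-sub}\noindent
We now drop (c7) and assume instead that $g=g(p,y)$ is sublinear. Put
\[
\hat f(p,y)=\begin{cases}f(p,y)&\text{in the Neumann and Robin cases,}\\[.1cm]
3\displaystyle\int_0^1f(p,\xi y)\,\xi^2\,d\xi&\text{in the Dirichlet case.}\end{cases}
\]
The map $\hat f$ is nondecreasing in $y$ and tends to $\infty$ uniformly in $p$, and $y\,\hat f(p,y)$ is of class $C^1$ in $y$. Consider the scalar equation
\begin{equation}\label{ode}
v'=-v\,\hat f\big(p{\cdot}t,v\,c(t,p)\big)\,.
\end{equation}
Let $\hat\beta(p)$ be the supremum of $v(0)$ over the nonnegative solutions on $(-\infty,0]$ for which $v(t)\,c(t,p)$ is bounded. If $c(t,p)=\exp\int_0^ta(p{\cdot}s)\,ds$, the change $w=v\,c$ turns~\eqref{ode} into $w'=(a(p{\cdot}t)-\hat f(p{\cdot}t,w))\,w$.

\begin{teor}\label{teor-sub}
If $g$ is sublinear and does not depend on $x$, then $b(p)\asymp\hat\beta(p)\,e_0$. In particular, $b(p)\gg0$ if and only if~\eqref{ode} has a positive solution on $(-\infty,0]$ with $v(t)\,c(t,p)$ bounded.
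\end{teor}
\begin{proof}
We write $c=c(t,p)$ and omit the argument $p{\cdot}t$. First we find a $K\geq1$ such that, for all the solutions in Lemma~\ref{lema-key},
\begin{equation}\label{sandwich}
-r\,\hat f(Krc)\leq r'\leq-r\,\hat f(rc/K)\,.
\end{equation}
In the Neumann and Robin cases this follows from~\eqref{shape} and~\eqref{r}, with $K=N/\min e_0$, because $\nu_t$ is a probability measure.

In the Dirichlet case, $e_0\asymp\operatorname{dist}(\cdot,\partial U)$ gives $\nu\{e_0\leq\xi\}\asymp\min\{1,\xi\}^3$ for $\xi>0$. Let $D(\xi)=\nu_t\{y(t)\leq\xi\,rc\}$. By Lemma~\ref{lema-key},
\[
N^{-1}\nu\{e_0\leq\xi/N\}\leq D(\xi)\leq N\nu\{e_0\leq N\xi\}\,,
\]
and moreover $D\leq1$ and $D(\xi)=1$ for $\xi\geq N$. So, for $K$ large enough,
\[
\min\{1,\xi/K\}^3\leq D(\xi)\leq\min\{1,K\xi\}^3\quad\text{for all }\xi>0\,.
\]
The outer terms are the distribution functions of $KY$ and $Y/K$, where $Y$ has density $3\xi^2$ on $(0,1)$. Thus the law of $y(t)/(rc)$ under $\nu_t$ lies stochastically between those of $Y/K$ and $KY$. As $f$ is nondecreasing, $\hat f(rc/K)\leq\int_Uf(y(t))\,d\nu_t\leq\hat f(Krc)$, which proves~\eqref{sandwich}.

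{\em Upper bound}. Let $b(p)\gg0$ and take $y(t)=b(p{\cdot}t)$. By~\eqref{sandwich}, $r/K$ is a subsolution of~\eqref{ode}, and $rc\leq NR_0$ by~\eqref{shape}. The solution of~\eqref{ode} with $v(0)=r(0)/K$ then satisfies $0<v\leq r/K$ for negative times, so it is defined on $(-\infty,0]$ and $vc$ is bounded. Hence $\hat\beta(p)\geq r(0)/K$ and $b(p)\leq NK\hat\beta(p)\,e_0$.

{\em Lower bound}. Let $v$ be a positive solution of~\eqref{ode} on $(-\infty,0]$ with $w=vc$ bounded. Fix $R_1\geq1$ such that $\hat f\geq\ln(2C_0)$ for $y\geq R_1/C_0$. If $w(t)\geq R_1$, then $w\geq R_1/C_0$ on $[t-1,t]$, by~\eqref{C0} and the monotonicity of $v$. This gives $v(t-1)\geq2C_0\,v(t)$ and $w(t-1)\geq2w(t)$, and by iteration $w$ is unbounded. Therefore $w\leq R_1$.

Put $\kappa=\min\{1/R_1,1/K\}$. For $s<0$, apply Lemma~\ref{lema-key} to the solution with $y(s)=\kappa\,w(s)\,e_0$. The map $\tilde v=\kappa\,v/N$ satisfies $\tilde v(s)\leq r(s)$ and, since $K\tilde v\leq v$,
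\[
\tilde v'=-\tilde v\,\hat f(vc)\leq-\tilde v\,\hat f(K\tilde v\,c)\,.
\]
Comparing with the first inequality in~\eqref{sandwich}, we get $r(0)\geq\tilde v(0)$, so that $y(0)\geq\kappa N^{-2}v(0)\,e_0$. By~\eqref{pull}, $b(p)\geq\kappa N^{-2}\hat\beta(p)\,e_0$.
\end{proof}

For the problems associated with an admissible $\ell$ in Section~\ref{sec-optimal}, and $g$ sublinear, the theorem says that $b(p_\ell)\gg0$ is equivalent to (E) also with Robin conditions. With Dirichlet conditions, $F$ must be replaced in (E) by
\[
\hat F(\zeta)=3\int_0^\infty F(\zeta-\xi)\,e^{-3\xi}\,d\xi\,.
\]

\section{Some examples}\label{sec-examples}\noindent
We begin by completing an example in~\cite{obsa}. The other two examples show what can happen without (c7).

\begin{eje}
In \cite[Example~6.1(i)]{obsa}, $g=-\rho\,y^\theta$ and $c(t,p_0)\asymp(1+|t|)^{-2}$. The attractor is shown there to be nontrivial for $\theta>3/2$, while the Dirichlet problem with $1<\theta\leq3/2$ is left undecided. By Corollary~\ref{coro-power}, $b(p_0)=0$ in that case. For $\theta>3/2$, the corollary and the cocycle identity give the rates along the homoclinic orbit: $b(p_0{\cdot}t)\asymp|t|^{-1/(\theta-1)}e_0$ for $t\leq-1$, and $b(p_0{\cdot}t)\asymp t^{-2}e_0$ for $t\geq1$.
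\end{eje}

\begin{eje}
{\em A nonlinear term with no integral test at all}. Let $g=g(y)$ be sublinear, with $g(y)=-\rho\,y/|\ln y|$ for $0<y\leq\exp(-1)$, where $\rho>0$. Let $\ell(\tau)=-k\sqrt{1+\tau}$ with $k>0$, so that the principal spectrum is $\{0\}$. We claim that, for the three boundary conditions,
\[
b(p_\ell)\gg0\quad\Longleftrightarrow\quad k^2\geq8\rho\,.
\]
Since $\ell'\to0$ and $F$ is positive and nondecreasing, a solution of $\zeta'=\ell'+F(\zeta)$ which is bounded above must tend to $-\infty$. Where $\zeta\leq-1$, the change $\zeta=-z\sqrt{1+\tau}$ gives
\[
(1+\tau)\,z'=\frac k2-\frac z2-\frac\rho z\,.
\]
If $k^2\geq8\rho$, there is a positive constant solution. It provides a solution $\zeta$ for large $\tau$, which extends to $[0,\infty)$, so (E) holds. If $k^2<8\rho$, then $(1+\tau)\,z'\leq k/2-\sqrt{2\rho}<0$, so $z$ cannot remain positive and (E) fails. In the Dirichlet case, Jensen's inequality gives $F(\zeta-1/3)\leq\hat F(\zeta)\leq F(\zeta)$ for $\zeta\leq-1$. Since (E) is not affected by translations of $F$, comparison yields the same threshold.

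On the other hand, for any continuous $\Psi:(0,\infty)\to[0,\infty)$,
\[
\int_0^\infty\Psi\big(\eps\,e^{\ell(\tau)}\big)\,d\tau=\frac1{k^2}\int_{k^2}^\infty\Psi\big(\eps\,e^{-\sqrt s}\big)\,ds\,,
\]
and the convergence of this integral does not depend on $k$. So~\eqref{test} cannot be repaired by replacing $f$ with any such $\Psi$.
\end{eje}

\begin{eje}\label{eje-stair}
Fix $\eta_0>0$, and let $\zeta_n=-n^2$ and $\eta_n=2^{-n}\eta_0$. Take a nondecreasing $C^1$ map $F$ with $F\equiv\eta_n$ on $[\zeta_n-n,\zeta_n]$ for $n\geq1$, $F(0)\leq\eta_0$, $F'(-\infty)=0$ and $F(\infty)=\infty$. It is integrable on $(-\infty,0]$. The odd extension of $g(y)=-y\,F(\ln y)$ is sublinear and satisfies (c1)--(c5) with $r_0=0$.

(i) {\em The average in the Dirichlet case cannot be omitted}. We have $\hat F\leq F$ and $\hat F(\zeta_n)<\eta_n$. Apply Lemma~\ref{lema-path} with $\Theta=\hat F$ and $T_n=(n^2+2n)/(\eta_n-\hat F(\zeta_n))$. Then (E) holds for $\hat F$, so $b(p_\ell)\gg0$ for the Dirichlet problem.

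Let now $\xi$ solve $\xi'=\ell'+F(\xi)$ on $[0,\infty)$. As $\xi-\ell$ is increasing, $\xi(\tau_n)\geq\zeta_n-n$ for the large indices $n$ of the lemma. Then $\xi'\geq\eta_n-\hat F(\zeta_n)$ on $[\tau_n,\tau_n+T_n]$, and $\xi(\tau_n+T_n)\geq n$. Hence $b(p_\ell)=0$ for the Neumann and Robin problems, although the cocycle is the same.

(ii) {\em For sublinear terms depending on $x$, the cocycle does not decide}. Take $U=(0,\pi)$ with Neumann conditions, and the nonlinear term $\rho(x)\,g(y)$ with $\rho(x)=2+\cos x$. Over the hull of a map $p_\ell$ to be chosen, consider the two linear coefficients
\[
h_i(p,x)=p(0)+V_i(x)\,,\qquad V_1=0\,,\qquad V_2(x)=-\frac{\cos x}{2-\cos x}\,.
\]
Their principal bundles are spanned by $1$ and by $2-\cos x$, and both have the cocycle $c(t,p)=\exp\int_0^tp(s)\,ds$. Let $b_1$ and $b_2$ be the corresponding upper boundary maps. We choose $\ell$ so that $b_2(p_\ell)\gg0$ and $b_1(p_\ell)=0$.

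Let $\lambda_i(\eta)$ be the first Neumann eigenvalue of $-d^2/dx^2-V_i+\eta\,\rho$. Then $\lambda_i(0)=0$, and first order perturbation gives $\lambda_1'(0)=2$ and $\lambda_2'(0)=14/9$. Take $\eta_0$ so small that $0<\lambda_2(\eta)<\lambda_1(\eta)\leq3\eta$ for $\eta\in(0,\eta_0]$. For $\eta\in[0,\eta_0]$, choose eigenfunctions $0<\varphi_\eta\leq1$ for $\lambda_2(\eta)$ depending smoothly on $\eta$, and a constant $C_1$ with $|\partial_\eta\varphi_\eta|\leq C_1\varphi_\eta$. Apply Lemma~\ref{lema-path} with
\[
\Theta=\lambda_2\circ F+C_1F'\,,\qquad T_n=\frac{n^2+2n}{\lambda_1(\eta_n)-\lambda_2(\eta_n)}\,.
\]
For $t\leq0$, write $\zeta=\zeta(-t)$ and $\zeta'=\zeta'(-t)$, and let $\underline y(t,x)=e^{\zeta}\varphi_{F(\zeta)}(x)$. Since $|\zeta'|\leq1$ and $p_\ell(t)=-\zeta'+\Theta(\zeta)$,
\[
\underline y_t\leq\big(-\zeta'+C_1F'(\zeta)\big)\,\underline y=\big(p_\ell(t)-\lambda_2(F(\zeta))\big)\,\underline y=\underline y_{xx}+h_2\,\underline y-\rho\,F(\zeta)\,\underline y\,.
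\]
As $f(\underline y)\leq F(\zeta)$, $\underline y$ is a positive bounded subsolution of the second problem. By comparison and~\eqref{pull}, $b_2(p_\ell)\gg0$.

Suppose that $b_1(p_\ell)\gg0$, and let $y(\tau)=b_1(p_\ell{\cdot}(-\tau))$. By Lemma~\ref{lema-key}, $\max y(\tau)\leq N^2\min y(\tau)$, and $\min y(\tau)\geq\kappa\,e^{\ell(\tau)}$ for some $\kappa>0$. For an index $n$ of Lemma~\ref{lema-path}, let $\mu(\tau)$ be the integral of $y(\tau)$ against the positive eigenfunction for $\lambda_1(\eta_n)$ with integral $1$. On $[\tau_n,\tau_n+T_n]$ we have $p_\ell(-\tau)=\Theta(\zeta_n)=\lambda_2(\eta_n)$. As long as $\mu\geq N^2e^{\zeta_n-n}$, we have $f(y)\geq\eta_n$, and testing the equation against that eigenfunction gives
\[
\mu'(\tau)\geq\big(\lambda_1(\eta_n)-\lambda_2(\eta_n)\big)\,\mu(\tau)\,.
\]
For $n$ large, $\mu(\tau_n)\geq\kappa\,e^{\zeta_n-n/2}>N^2e^{\zeta_n-n}$. So the inequality holds on the whole interval, and $\mu(\tau_n+T_n)\geq e^n$. This contradicts the boundedness of $b_1$, and thus $b_1(p_\ell)=0$.
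\end{eje}

\end{document}
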